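\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gl}{gl}
\newcommand{\pt}{\mathrm{pt}}
\let\bb=\mathbb
\let\s=\mathcal
\let\fr=\mathfrak
\let\wh=\widehat
\let\wt=\widetilde

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Twisted and bulk-deformed mirror periods of Fano orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the equality between quantum periods and mirror periods to quantum periods with insertions, in all dimensions. For a Fano orbifold with any log canonical anticanonical divisor, the quantum period with all twisted variables of age less than one is the period of a linear combination of theta functions. For a Fano orbifold with a $\bb Q$-Gorenstein toric degeneration, the big quantum period, with arbitrarily many descendant insertions of even classes of positive degree and finite monodromy, is the period of a bulk-deformed potential which is a Laurent polynomial at each order.
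\end{abstract}

\maketitle

\section{Introduction}

In the classification program of \cite{CCGGK}, a potential $W$ is mirror to a Fano variety $Y$ when its classical period $\pi_W$ equals the regularized quantum period $\wh G_Y$. Mandel \cite[Thm. 1.12]{Man} proved this equality for the sum of the theta functions attached to the components of an anticanonical divisor $D$, assuming forms of the Frobenius structure conjecture. Johnston \cite[Thm. 1.1]{J2} proved it unconditionally for smooth $Y$. In both results the only insertion in $\wh G_Y$ is a point class. Orbifolds are allowed in \cite{Man}, but $D$ must miss the orbifold points and the twisted variables are set to zero.

We allow insertions. \textbf{Theorem \ref{ThmTheta}} treats every Fano orbifold with a log canonical anticanonical divisor and keeps all the twisted variables of \cite{ACC}. In this generality, theta functions cannot account for insertions of higher degree (Example \ref{NoBig}). When $Y$ has a toric degeneration, however, \textbf{Theorem \ref{ThmBig}} gives a bulk-deformed potential whose period is the big quantum period, descendants included.

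\subsection{Big quantum periods}

A \textbf{Fano orbifold} is a smooth connected proper Deligne--Mumford stack $Y$ over $\bb C$ with trivial generic stabilizer and $-K_Y$ ample. Write $n$ for its dimension, $X$ for its coarse space, and $\NE(Y)\subset H_2(X,\bb Z)$ for the monoid of effective curve classes. A \textbf{sector} $g$ is a connected component of the inertia stack. If the corresponding automorphism acts on the tangent space with eigenvalues $e^{2\pi i\theta_j}$, $0\le\theta_j<1$, then $\age(g)=\sum\theta_j$. In Chen--Ruan cohomology, a class in $H^{2j}(g,\bb Q)$ has degree $j+\age(g)$. We only use these even classes. Correlators are integrals over the stacks $\s K_{0,k+1}(Y,\beta)$ of twisted stable maps \cite{AGV}.

\begin{dfn}
Let $\phi_a$ be classes of positive degree, each homogeneous and supported on one sector. Put $\tau=\sum_{a,l}\tau_{a,l}\phi_a\psi^l$ and $\deg\tau_{a,l}=1-l-\deg\phi_a$. The \textbf{regularized big quantum period} is
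\[
\wh G_Y(\tau):=1+\sum_{d\ge2}d!\,t^d\sum_{\beta,k}\frac{z^\beta}{k!}
\big\langle[\pt]\psi^{d-2},\tau,\dots,\tau\big\rangle_{0,k+1,\beta}.
\]
We write $\wh G_Y^{\rm tw}$ for its value at $\tau=\sum_{0<\age(g)<1}\tau_g\mathbf 1_g$, where $\mathbf 1_g$ is the unit of $g$.
\end{dfn}

The series $\wh G_Y^{\rm tw}$ is the orbifold quantum period of \cite{ACC}, and $\wh G_Y(0)$ is the series in \cite{Man}.

\subsection{Theta functions and naive counts}

Let $D\in|-K_Y|$ have components $D_i$, let $U=Y\setminus D$, and let $\Omega$ be a rational $n$-form on $Y$ with divisor $-D$. We call $(Y,D)$ a \textbf{Fano pair} if it is log canonical, that is, if $\Omega$ has at most simple poles on every smooth birational model of $X$. The divisor $D$ may pass through orbifold points and need not have normal crossings.

Let $B(\bb Z)$ consist of $0$ and the valuations $q=k\ord_E$, where $k\ge1$ and $E$ is a polar divisor of $\Omega$ on some model. An arc has \textbf{contact} $q$ if it meets $E$ with multiplicity $k$, away from the other boundary divisors. It has contact $0$ if it extends to $U$. We write $q(D)\in\bb Q_{\ge0}$ for the order of $D$ along such an arc.

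Fix general points $p_1,\dots,p_d\in\bb C$ and $y\in U$. Let $N_\beta(q_1,\dots,q_d)$ be the number of maps $\varphi:\bb P^1\setminus\{p_1,\dots,p_d\}\to U$ of class $\beta$ with $\varphi(\infty)=y$ and with contact $q_i$ at $p_i$. It is finite by Lemma \ref{free}. On the free module with basis $\{\vartheta_q\}_{q\in B(\bb Z)}$, define multilinear forms by
\[
\langle\vartheta_{q_1},\dots,\vartheta_{q_d}\rangle:=\sum_\beta N_\beta(q_1,\dots,q_d)z^\beta .
\]

\begin{dfn}
The \textbf{classical period} of a linear combination $W$ of the $\vartheta_q$ is
\[
\pi_W:=1+\sum_{d\ge1}t^d\langle W,\dots,W\rangle\qquad(d\text{ entries}).
\]
\end{dfn}

This definition assumes no conjecture. Whenever the naive Frobenius structure conjecture \cite[Conj. 1.4]{Man} holds, $\langle W,\dots,W\rangle$ is the $\vartheta_0$-coefficient of $W^d$ in the mirror algebra. This is the case if $U$ is a variety containing an open torus \cite{KY}, whatever the orbifold structure along $D$. See \cite{J1} for the comparison with the Gross--Siebert algebra.

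A \textbf{twisted arc} in the sector $g$ has the form $x_j=\zeta^{\theta_j}c_j(\zeta)$ in local eigencoordinates, with $c_j$ holomorphic. The order of vanishing along a general such arc is a valuation $q_g$, cf. \cite{IR}. A general untwisted arc transverse to $D_i$ similarly defines $q_{D_i}$. By Lemma \ref{ages}, $B(\bb Z)$ contains every $q_{D_i}$ and every $q_g$ with $\age(g)<1$. We denote their theta functions by $\vartheta_{D_i}$ and $\vartheta_g$.

\begin{thm}\label{ThmTheta}
Let $(Y,D)$ be a Fano pair. There are polynomials $w_g\in\bb Q[\NE(Y)][\tau]$ such that
\[
\wh G_Y^{\rm tw}=\pi_W\qquad\text{for}\qquad
W=\sum_i\vartheta_{D_i}+\sum_{0<\age(g)<1}w_g\vartheta_g .
\]
If $\deg z^\beta=-K_Y\cdot\beta$, then $w_g$ is homogeneous of degree $1-\age(g)$. Moreover, $w_g-\tau_g$ involves only those $\tau_{g'}$ with $\age(g')>\age(g)$.
\end{thm}

Thus $\tau\mapsto w$ is an invertible polynomial change of variables, after which all coefficients of $\wh G_Y^{\rm tw}$ are non-negative integers counting actual curves. If no sector has age in $(0,1)$, then $W=\sum\vartheta_{D_i}$. This happens when $D$ misses the orbifold points, because $\Omega$ forces all ages on $U$ to be integers. So Theorem \ref{ThmTheta} contains \cite[Thm. 1.2]{Man} and the naive form of \cite[Thm. 1.12]{Man}, without their conjectural hypotheses.

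\subsection{Bulk-deformed potentials}

One would like to extend Theorem \ref{ThmTheta} to all insertions by deforming $W$. For an arbitrary Fano pair this is impossible.

\begin{eg}\label{NoBig}
Let $Y=(\bb P^1)^3$, with hyperplane classes $h_1,h_2,h_3$, and let $D$ be smooth and invariant under permutations of the factors. Suppose that $\vartheta_D+\varepsilon\Theta$ has period $\wh G_Y(\varepsilon h_1h_2)$ modulo $\varepsilon^2$, where $\Theta=\sum_k\Theta_k\vartheta_{k\ord_D}$ and $\Theta_k\in\bb Q[\NE(Y)]$. The coefficient of $\varepsilon t$ gives $\Theta_0=0$. The coefficient of $\varepsilon t^3$ gives
\[
3\langle\Theta,\vartheta_D,\vartheta_D\rangle
=6\sum_\beta z^\beta\langle[\pt]\psi,h_1h_2\rangle_{0,2,\beta}=6z^{(1,1,0)}.
\]
All curves have even anticanonical degree, so the degree $4$ part of the left side is a scalar multiple of $\langle\vartheta_{2\ord_D},\vartheta_D,\vartheta_D\rangle$. This is symmetric in the three factors, and the right side is not.
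\end{eg}

The extension does hold on a torus. Let $N$ be a lattice of rank $n$ and let $P\subset N_{\bb R}$ be a polytope with primitive vertices and with $0$ in its interior. Let $X_P$ be the toric variety of the fan over its faces. Suppose that $Y$ has no stabilizers in codimension one. A \textbf{toric degeneration} of $Y$ to $X_P$ is a flat projective family $\s X\to S$ over a smooth pointed curve $(S,0)$ such that:
\begin{itemize}
\item $-K_{\s X}$ is $\bb Q$-Cartier and relatively ample, and the fiber over $0$ is $X_P$;
\item over $S\setminus0$, $\s X$ is the coarse space of a smooth family of Fano orbifolds with fiber $Y$.
\end{itemize}
We take $Y$ to be a fiber near $0$. A class on $Y$ has \textbf{finite monodromy} if some power of the monodromy around $0$ fixes it. Let $\CT$ denote the constant term of a Laurent polynomial.

\begin{thm}\label{ThmBig}
Let $Y$ be a Fano orbifold with a toric degeneration to $X_P$, and suppose that the classes $\phi_a$ have finite monodromy. Then there is a formal series $W_\tau=\sum_A\tau^AW_A$ in the variables $\tau_{a,l}$, with Laurent polynomial coefficients $W_A\in\bb Q[N]$, such that
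\[
\wh G_Y(\tau)\big|_{z=1}=\sum_{d\ge0}\CT(W_\tau^d)\,t^d .
\]
The polynomial $W_0$ has Newton polytope $P$. Each $W_A$ is supported on $(1-\deg\tau^A)P$, and vanishes if $\deg\tau^A>1$.
\end{thm}

Divisor classes and the classes $\mathbf 1_g$ always have finite monodromy. So by the divisor equation, setting $z=1$ loses no information about numerical curve classes. All classes have finite monodromy if the cohomology of each sector has only Hodge types $(p,p)$. This covers, for example, all del Pezzo orbifolds with a toric degeneration and all partial flag manifolds of type A \cite{BCKS}. Differentiating in $\tau_{a,0}$ expresses each series $\langle\!\langle\phi_a,[\pt]/(\hbar-\psi)\rangle\!\rangle$ as a constant term of $(\partial W_\tau/\partial\tau_{a,0})e^{W_\tau/\hbar}$. So we obtain integral formulas for the components of a flat section of the big quantum connection.

\begin{rmk}
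We do not treat classes with infinite monodromy, or pairs with maximal boundary but no toric degeneration. The potential $W_\tau$ depends on choices, as it already does for $\bb P^2$ \cite{Gr}, and we do not identify it with an expansion of the potential in Theorem \ref{ThmTheta}. The coefficients of $w_g$ and $W_A$ are virtual counts for which we give no closed formula.
\end{rmk}

\subsection{Further history and context}

For smooth $Y$ without insertions, other forms of $\wh G_Y=\pi_W$ appear in \cite{To,TY,Yo}, and \cite[Cor. 1.7]{J3} gives a power series potential. With twisted variables, del Pezzo examples were computed in \cite{OP,Go}. Mirrors for big quantum cohomology are known for toric stacks \cite{CCIT}, and have enumerative descriptions for $\bb P^2$ \cite{Gr} and toric Fano surfaces \cite{HLZ}. For Grassmannians, integral formulas with one insertion are in \cite{MaRi}. We know of no earlier result with insertions for general Fano pairs or general toric degenerations.

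We borrow several ideas. Lemma \ref{free} adapts \cite[\S3]{KY}. Descendants are computed on graph spaces as in \cite{Gi,Br}. The proof of Theorem \ref{ThmBig} uses the relative obstruction theory of \cite{AW} and follows the pattern of the decomposition formula \cite{ACGS}. Splitting a curve at a tropically general point comes from \cite{Gr,MR,GS}, and is used with descendants in \cite{J3}. We carry it out directly for twisted curves, so that no logarithmic gluing theorem is needed. The main additional ingredients are the locality of bubble contributions (Lemma \ref{local}) and the bound on exponents (Lemma \ref{convex}).

\section{Proofs}

\subsection{General curves and ages}

Let $(Y,D)$ be a Fano pair. Take a log resolution $\wt X\to X$ and let $\wt D$ be the reduced preimage of $D$, so that $\Omega$ is a section of $K_{\wt X}+\wt D$. For each $q=k\ord_E\in B(\bb Z)$, fix rational functions $u_1,\dots,u_n$ which are local coordinates along a dense open set $E^\circ\subset E$, with $E=\{u_1=0\}$. We take $E^\circ$ disjoint from the other boundary and exceptional divisors. Put
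\[
\eta_q(\zeta,x)=\big(\zeta^{-k}u_1(x),u_2(x),\dots,u_n(x)\big).
\]
For $q=0$, take $k=0$ and let $E^\circ$ be a small dense open subset of $U$. A \textbf{$q$-arc} is a holomorphic arc $\alpha$ with contact $q$ and $\alpha(0)\in E^\circ$. Then $\eta_q(\zeta,\alpha(\zeta))$ is holomorphic, and we call its value at $0$ the \textbf{leading coefficient}. The differentials $d\eta_q$ along $Y$ frame the log cotangent bundle along $\alpha$.

Consider an $n$-parameter family of arcs $\alpha_h$ in $\wt X$ meeting $\wt D$ at most at $\zeta=0$. The $\partial_{h_j}\alpha$ are log vector fields, so
\[
J:=\Omega(\partial_{h_1}\alpha,\dots,\partial_{h_n}\alpha)
\]
is holomorphic at $\zeta=0$. Near a general $h$, we have:
\begin{itemize}
\item[$(*)$] $J$ is a unit at $\zeta=0$ if and only if the $\alpha_h$ are $q$-arcs for some $q\in B(\bb Z)$ and the leading coefficient is \'etale in $h$.
\end{itemize}
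Indeed, if $J$ is a unit then $\Omega$ generates $K_{\wt X}+\wt D$ at $\alpha_h(0)$. This persists when we blow up strata until the arcs meet at most one boundary divisor. After that, $J$ is a unit times the Jacobian of $\eta_q$. The same formula gives the converse.

\begin{lem}\label{free}
Fix distinct points $p_1,\dots,p_d\in\bb C$ and a bound on the degree. Over a dense open subset of $U$, the maps $\varphi:\bb P^1\setminus\{p_i\}\to U$ form a finite \'etale cover via $\varphi\mapsto\varphi(\infty)$. Each of these maps avoids the orbifold points, is a $q_i$-arc at $p_i$ for some $q_i\in B(\bb Z)$, and pulls the log tangent bundle back to a trivial bundle. If $d=1$, they are constant.
\end{lem}

\begin{proof}
Stratify the space of maps and let $H$ be a smooth stratum dominating $U$. After shrinking $H$, we have a morphism $\bb P^1\times H\to\wt X$ and evaluation at $\infty$ is submersive. For $n$ tangent vectors to $H$ with independent values at $\infty$, the function $J$ is regular on $\bb P^1$ and nonzero at $\infty$. So it is a nonzero constant. Hence these vectors trivialize the log tangent bundle, $\dim H=n$, and $(*)$ applies at each $p_i$. Evaluation $H\to U$ at any other point is \'etale. Stabilizers on $U$ preserve $\Omega$, so they occur in codimension at least two and a general $\varphi$ avoids them. Finally, if $d=1$, then rescaling a non-constant $\varphi$ about $p_1$ would contradict finiteness.
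\end{proof}

\begin{lem}\label{ages}
The elements $q\in B(\bb Z)$ with $0<q(D)\le1$ are the $q_{D_i}$, the $q_g$ with $0<\age(g)<1$, and some of the $q_g$ with $\age(g)=1$. They satisfy $q_{D_i}(D)=1$ and $q_g(D)=\age(g)$. A general $q_{D_i}$-arc lifts to an untwisted arc transverse to $D_i$. A general $q_g$-arc lifts to a twisted arc in $g$, and its log vector fields are exactly the sections of the pullback of $T_Y$.
\end{lem}

\begin{proof}
Take a family $x_j=\zeta^{\theta_j}c_j(\zeta,h)$ of twisted arcs meeting $D$ to order $b$. We include untwisted arcs transverse to $D_i=\{x_1=0\}$ by taking $\theta=(1,0,\dots,0)$. The equation of $D$ transforms like $dx_1\wedge\dots\wedge dx_n$, so $b\equiv\sum\theta_j$ modulo $\bb Z$, and
\[
J=(\text{unit})\cdot\zeta^{\sum\theta_j-b}\det(\partial c/\partial h).
\]
Given $q$ with $0<q(D)\le1$, apply this to the lifts of a family of $q$-arcs with \'etale leading coefficient. (If the lifts are untwisted, then $b=1$, so they are transverse to $D$.) Since $J$ is a unit, $0<\sum\theta_j\le b\le1$. The congruence forces $\sum\theta_j=b$, so the determinant is a unit. Thus $c(0,h)$ is general, and $q$ is $q_g$ or $q_{D_i}$. In the first case the $\partial_{h_j}\alpha$ are a basis of both modules in the last assertion.

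Conversely, for $D_i$ or for a sector of age in $(0,1)$, take $c_j=h_j$. Since $J$ is holomorphic, $b\le\sum\theta_j$. Equality follows, so $J$ is a unit and $(*)$ applies.
\end{proof}

\subsection{Graph spaces and the twisted period}

Fix $\beta$ and sectors $g_1,\dots,g_k$ with ages in $(0,1)$. Put $d=D\cdot\beta+\sum(1-\age(g_j))$ and suppose $d>0$. Consider twisted stable maps $u$ to $\bb P^1\times Y$ of class $(1,\beta)$, with markings $x_j$ in $g_j$. Such a map has a \textbf{main component}, which is the graph of a map $\varphi$, and vertical components. For general $y\in U$, let $\s G$ be the stack of those $u$ which have $\varphi(\infty)=y$ and no marking or vertical component over $\infty$. It has virtual dimension $d$. With $\zeta$ the coordinate on $\bb P^1$, define
\[
\Phi(u)=\varphi^*D+\sum_{C'\text{ vertical}}(D\cdot C')[\zeta(C')]+\sum_j(1-\age(g_j))[\zeta(x_j)].
\]
This is an effective divisor of degree $d$ on $\bb C$, and every vertical tree contributes positively. It is integral, since the degree of a line bundle on a twisted curve is congruent to the sum of its ages, and the two ages at a node add up to an integer. Its mass in a disc whose boundary avoids its support is locally constant in $u$, by the argument principle. So $\Phi:\s G\to\Sym^d\bb C$ is continuous.

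\begin{lem}\label{graph}
The map $\Phi$ is proper, of virtual degree $d!\langle[\pt]\psi^{d-2},\mathbf 1_{g_1},\dots,\mathbf 1_{g_k}\rangle_{0,k+1,\beta}$. For $d=1$ the degree is zero.
\end{lem}

\begin{proof}
Let $\bb C^*$ act by scaling $\zeta$. By the case $d=1$ of Lemma \ref{free}, every map in $\Phi^{-1}(d[0])$ has $\varphi$ constant. So this fiber is the fixed locus $\ev_0^{-1}(y)\subset\s K_{0,k+1}(Y,\beta)$, which is compact. Choose a compact neighborhood $K$ of it. There is $r>0$ such that, for $u\in\partial K$, the divisor $\Phi(u)$ is not supported in $\{|\zeta|\le r\}$. Every $u\in\s G$ flows to the fixed locus under $\lambda\in(0,1]$ as $\lambda\to0$. If $\Phi(u)$ is supported in $\{|\zeta|\le r\}$, this path cannot cross $\partial K$, so $u\in K$. Rescaling gives properness.

The degree is the integral of the pullback of the equivariant Thom class of $\Sym^d\bb C$. This pullback has compact support, so it extends by zero to the full space of stable maps. It restricts to $d!\hbar^d$ on the fixed locus, whose virtual normal bundle has Euler class $\hbar(\hbar-\psi)$. The fixed locus has virtual dimension $d-2$, so virtual localization \cite{GP} gives the claim.
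\end{proof}

Now fix distinct $p_1,\dots,p_d$. For $u\in\Phi^{-1}(\sum[p_i])$, the map $\varphi$ is one of the finitely many maps of Lemma \ref{free}. Let $q_i$ be its contact at $p_i$, let $\gamma_i$ be the class of the vertical tree over $p_i$, and let $I_i$ be the set of markings over $p_i$. Then
\begin{equation}\label{mass}
q_i(D)+D\cdot\gamma_i+\sum_{j\in I_i}(1-\age(g_j))=1 .
\end{equation}
Fixing $\varphi$ and all $(\gamma_i,I_i)$ divides the fiber into finitely many compact open pieces $F$. Each has a \textbf{local degree}, obtained by pushing forward the virtual class of a small neighborhood of $F$ in Borel--Moore homology. These local degrees add up to $\deg\Phi$.

\begin{lem}\label{local}
The local degree of $F$ is $\prod_ic(q_i,\gamma_i,(g_j)_{j\in I_i})$, for rational numbers $c(q,\gamma,\mathbf g)$ depending only on $(Y,D)$ and the indicated arguments.
\end{lem}

\begin{proof}
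The idea is to linearize the target along $\varphi$ away from the $p_i$, and then pull the $p_i$ apart.

\emph{Step 1: models.} A \textbf{model} consists of a nodal genus zero curve $C$ with distinct smooth points $\infty,p_1,\dots,p_d$ and, for each $i$:
\begin{itemize}
\item a rational local coordinate $\zeta_i$ at $p_i$, and a $q_i$-arc $\alpha_i$;
\item an $n$-tuple $\xi_i$ of rational functions on $\bb A^1\times Y$ which are regular and vanish at $(\zeta,\alpha_i(\zeta))$ for small $\zeta\ne0$, and whose differentials along $Y$ extend to a frame of the log cotangent bundle along $\alpha_i$.
\end{itemize}
In a family of models over a smooth variety, we ask that these conditions hold locally uniformly in the parameter $\lambda$.

Choose small discs $\Delta_i'\Subset\Delta_i$ about $p_i$ and a much smaller ball $\bb B\subset\bb C^n$ about $0$. Glue each $\Delta_i\times Y$ to $(C\setminus\bigcup\overline{\Delta_i'})\times\bb B$, using $\xi_i$ on a thin tube around the graph of $\alpha_i$ over the annulus. We get a Hausdorff analytic stack $Z$, smooth over $C$. The arcs $\alpha_i$ and the zero section form a section of $Z$ with trivial log tangent bundle. Its deformations with the same contacts are ordinary deformations of a section in the coordinates $(\zeta_i,\eta_{q_i})$. So there is a unique small such deformation $\varphi_{\lambda,a}$ taking a given small value $a\in\bb B$ at $\infty$.

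\emph{Step 2: virtual classes.} A stable section of $Z$ is a twisted stable map to $Z$ of degree one over $C$, with all vertical components and markings over the discs $\Delta'_i$. We obtain a virtual class for these from the algebraic theory, as follows.

Let $C_i$ be a small Zariski neighborhood of $p_i$, and let $V_i\subset(C_i\setminus p_i)\times Y$ be the open set of non-orbifold points where $\xi_i$ is regular and fiberwise \'etale. The pushout of an open immersion along an \'etale morphism of algebraic stacks exists \cite[Thm. C]{Ry}. So we can glue each $C_i\times Y$ to $(C\setminus\{p_1,\dots,p_d\})\times\bb A^n$ along $V_i$. The result is a non-separated Deligne--Mumford stack $Z^{\rm alg}$, smooth over $C$, and $Z$ is \'etale over it. Stable sections of $Z^{\rm alg}$ form an algebraic stack \cite{HR} with the usual perfect obstruction theory \cite{We}.

A stable section of $Z$ projects to an algebraic section of $Z^{\rm alg}$, because its $\bb A^n$-coordinates are meromorphic on $C$, hence rational. By GAGA the two have the same deformations over Artinian rings. So the Kuranishi families for $Z$ are analytifications of versal families for $Z^{\rm alg}$. The stable sections of $Z$ therefore form an analytic Deligne--Mumford stack $\s M$, \'etale over the algebraic one, and separated because $Z$ is Hausdorff. We pull back the virtual class. This construction commutes with base change in $\lambda$. It gives the usual class when $Z$ is open in $\bb P^1\times Y$, since the obstruction theory only involves an \'etale neighborhood of the section.

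Let $F_{\lambda,a}\subset\s M$ be the compact set of sections with main component $\varphi_{\lambda,a}$ and with data $(\gamma_i,I_i)$ over $p_i$. The union $\s F$ of these sets is analytic and is proper over the parameters $(\lambda,a)$. We replace $\s M$ by a neighborhood of $\s F$. Since $d\xi_i$ is a log frame, $\det(d\xi_i)/\Omega$ has winding number zero along $\alpha_i$. With \eqref{mass}, this shows that $\s M$ has virtual dimension $d+n$ for fixed $\lambda$. The divisor $\Phi$ is defined as before and has one point in each disc. So $(\Phi,\ev_\infty)$ has a local degree at $F_{\lambda,a}$ whenever this set is open in its fiber.

\emph{Step 3: deformation invariance.} Let $\s M'\subset\s M$ be the analytic subset where $\Phi=\sum[p_i]$. Call $(\lambda,a)$ \emph{bad} if $F_{\lambda,a}$ meets the closure of $\s M'\setminus\s F$. By Remmert's theorem the bad set is analytic. On its complement the local degree is defined and locally constant. We claim that for every $\lambda$, a general $a$ is not bad.

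Suppose otherwise. Resolve a suitable component of $\s M'$ so that the preimages of $\s F$ and of its slice over $\lambda$ are divisors, and take a transverse slice. This gives a holomorphic family $u_{\epsilon,h}\in\s M'$, with $h$ in an open subset of $\bb B$, such that $u_{0,h}\in F_{\lambda,h}$ and $u_{\epsilon,h}\notin\s F$ for $\epsilon\ne0$. Near $p_i$ the main components define a meromorphic map $\alpha(\zeta,\epsilon,h)$ to $\wt X$, which lies over $U$ for $\zeta\ne0$. So $\alpha^*\Omega$ has at most a log pole along $\zeta=0$, and its part $\omega$ not involving $d\zeta$ is holomorphic. At $\zeta=\epsilon=0$, the coefficient of $dh_1\wedge\dots\wedge dh_n$ in $\omega$ is nonzero by $(*)$. Hence the kernel of $\omega$ in the $(\epsilon,h)$-directions is spanned by a holomorphic vector field
\[
\partial_\epsilon+\sum_jb_j(\zeta,\epsilon,h)\partial_{h_j}.
\]
The map $\alpha$ is constant along its flow. Therefore $\alpha(\zeta,\epsilon,h)=\alpha(\zeta,0,h'(\zeta,\epsilon,h))$ with $h'$ holomorphic and $h'(\zeta,0,h)=h$. So the main components form a holomorphic family of $q_i$-arcs at each $p_i$. By the uniqueness in Step 1, they are of the form $\varphi_{\lambda',a'}$. The vertical components and markings lie over the $p_i$, and their data $(\gamma_i,I_i)$ are constant by continuity. Thus $u_{\epsilon,h}\in\s F$, a contradiction.

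The complement of a proper analytic subset of a ball is connected. So the local degree for general small $a$, which we call the \emph{multiplicity} of the model, is constant in connected families of models.

\emph{Step 4: deformation to a product.} The coarse space of $(\bb P^1\setminus\{p_i\})\times U$ is affine. So a global frame of the log cotangent bundle along $\varphi$ lifts to an $n$-tuple $\xi$ of regular functions vanishing on the graph of $\varphi$. This gives a model with $C=\bb P^1$ and $\xi_i(\zeta,x)=\xi(p_i+\zeta,x)$, for which $Z$ is open in $\bb P^1\times Y$. By Lemma \ref{free} no small $a$ is bad, so its multiplicity is the local degree of $F$.

Keep $\xi_i$ and $\alpha_i$, and put $\zeta_i=(\zeta-p_i)/\lambda$ on the blowup of $\bb P^1\times\bb A^1_\lambda$ at the points $(p_i,0)$. At $\lambda=0$ the curve is a comb, with one $p_i$ on each tooth. Sections are constant on the handle. So for fixed $a$, the moduli space and its obstruction theory are products over the teeth. The multiplicity is therefore a product of multiplicities of models with $d=1$.

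Let $(\alpha,\xi)$ be one of these, and put $f(\zeta)=\eta_q(\zeta,\alpha(\zeta))$. This is a rational function, regular at $0$. Linear interpolation joins $\xi$ to $\eta_q-f(\zeta)$; we omit the finitely many parameters where the frame condition fails. The family $\eta_q-f(\lambda\zeta)$ joins this to $\eta_q-f(0)$. Models of this last form are parametrized by the connected variety $\bb C^*\times E^\circ$, or by $E^\circ$ if $q=0$. Their common multiplicity is $c(q,\gamma,\mathbf g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTheta}]
For $q(D)\le1$, put
\[
w_q=\sum c\big(q,\gamma,(g_1,\dots,g_k)\big)\,z^\gamma\,\frac{\tau_{g_1}\cdots\tau_{g_k}}{k!},
\]
summing over the finitely many data satisfying \eqref{mass}. This is homogeneous of degree $1-q(D)$. Lemmas \ref{graph} and \ref{local} give $\wh G_Y^{\rm tw}=\pi_W$ for $W=\sum w_q\vartheta_q$. The case $d=1$ gives $w_0=0$.

By Lemma \ref{ages} and homogeneity, it remains to compute the terms with $\gamma=0$ and $k\le1$. For these, stability forbids vertical components. So $F$ is empty unless $k=0$ and $q=q_{D_i}$, or $k=1$ and $q=q_{g_1}$. In these two cases $F$ is a single section without automorphisms. By Lemma \ref{ages}, its first-order deformations which fix $\Phi$ are the sections of the trivial log tangent bundle. The section is therefore unobstructed and $(\Phi,\ev_\infty)$ is \'etale at it. Hence $c=1$.
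\end{proof}

\subsection{Resolving a toric degeneration}

We turn to Theorem \ref{ThmBig}. After a finite base change, the monodromy fixes the sectors and the $\phi_a$. Let $s$ be a parameter at $0\in S$; we shrink $S$ freely. Let $T\subset X_P$ be the torus. Choose $r$ such that $-rK_{\s X}$ is relatively very ample. The monomial sections of $-rK_{X_P}$ are indexed by the characters $\chi$ with $\langle\chi,P\rangle\ge-r$. They lift to sections $f_\chi$ of $-rK_{\s X}$.

\begin{lem}\label{model}
The family of orbifolds extends to a smooth Deligne--Mumford stack $\s Y$, with a proper morphism $\pi:\s Y\to\s X$, such that:
\begin{enumerate}
\item[(a)] the central fiber $\sum\mu_\nu E_\nu$ has simple normal crossings, and some linear combination of the $E_\nu$ is $\pi$-ample;
\item[(b)] the strict transform $E_0$ of $X_P$ has $\mu_0=1$, contains no orbifold points, and is disjoint from the horizontal part $H_\chi$ of the divisor of each $\pi^*f_\chi$;
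\item[(c)] there is a point $o\in E_0\cap\dots\cap E_n$ at which the invariant volume form of $T\subset E_0$ has poles along all $n$ boundary branches.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\s I$ be the ideal of the union of the divisors $\{f_\chi=0\}$ and the non-smooth locus of $\s X\to S$. Take a log resolution of $\s I$, $(s)$ and $\s I+(s)$, given by blowing up an ideal $\s J$ cosupported in $V(\s I)$. At a point of a horizontal component of $V(\s I)$ on the resolution, $\s I\subset(s)$, because $\s I$ and $\s I+(s)$ are both invertible. So these components miss the strict transform $E_0$. Let $V$ be their complement. For $l\gg0$ we have $s^l\in\s J\s O_V$, so $V$ is open in the blowup of $\s J+(s^l)$.

Glue $V$ to the family of orbifolds over $S\setminus0$. The result is a smooth separated stack with quasi-projective coarse space. It is therefore open in a proper stack with projective coarse space \cite[Thms. 4.4, 5.3]{Kr}. Take the closure of the graph of its map to $\s X$. By flattening, we may assume that the coarse space is finite over a blowup of $\s X$ with center in the central fiber. Functorial resolution, with centers away from $V$ and the generic fiber, now gives (a) and (b).

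For (c), $E_0$ is a normal crossings compactification of $T$. The volume form spans $H^n(T)$, which has weight $2n$, so one of its $n$-fold residues is nonzero.
\end{proof}

Let $\Lambda$ be the lattice of integer vectors $m=(m_\nu)$ with $\sum\mu_\nu m_\nu=0$ and $m_\nu=0$ for $\nu>n$. Define $\Lambda\to N$ by $\langle\chi,m\rangle=\sum_{\nu=1}^nm_\nu\ord_\nu\chi$, where $\ord_\nu$ is the order along $E_0\cap E_\nu$ at $o$. Up to sign, its determinant is the residue in (c). So we may regard $\Lambda$ as a sublattice of $N$.

Let $T^{\log}$ be the relative log tangent bundle of $\s Y\to S$. A curve class $\beta$ in a fiber has \textbf{type} $(m,b)\in\Lambda\times\bb Q$ if $E_\nu\cdot\beta=-m_\nu$ for all $\nu$ and $c_1(T^{\log})\cdot\beta=b$. For such a class,
\begin{equation}\label{Hdeg}
H_\chi\cdot\beta=rb+\langle\chi,m\rangle .
\end{equation}
To see this, view $f_0$ as a rational section of $(\det T^{\log})^{r}$. By (b) and (c) it is a generator at $o$, so its divisor is $H_0$ plus a combination of the $E_\nu$ with $\nu>n$. This gives the case $\chi=0$. The general case follows because $f_\chi/f_0$ has order $0$ along $E_0$ and order $\ord_\nu\chi$ along $E_\nu$ for $1\le\nu\le n$.

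By (a) and \eqref{Hdeg}, the degree of $\beta$ for some relatively ample divisor is a linear function of $(m,b)$. So stable maps of a fixed type are bounded.

\subsection{Splitting curves at the point $o$}

For small rational $\epsilon>0$, define $Q=Q(\epsilon)$ by
\[
Q_0=1-\sum_{\nu=1}^n\mu_\nu\epsilon^\nu,\qquad Q_\nu=\epsilon^\nu\ \ (1\le\nu\le n),\qquad Q_\nu=0\ \ (\nu>n).
\]
Choose a smooth pointed curve $S'$ and a map $y:S'\to\s Y$ with $y(0)=o$, such that the equation of $E_\nu$ pulls back to a function $y_\nu$ of valuation $Q_\nu$. Here $\val(s)=1$, and we choose the equations so that $\prod y_\nu^{\mu_\nu}=s$ and $y_\nu=1$ for $\nu>n$.

For $m\in\Lambda$, let $\fr M_m$ be the stack of genus zero twisted prestable curves $(C,x_0,\dots,x_k)$, with $x_0$ untwisted, equipped with line bundles $L_\nu$ such that:
\begin{itemize}
\item $L_\nu$ has degree $-m_\nu$, has age zero at every marking, and is trivialized at $x_0$;
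\item $\bigotimes L_\nu^{\mu_\nu}$ is trivial.
\end{itemize}
Since $H^1(C,\s O_C)=0$, this stack is \'etale over the stack of twisted curves. So it is smooth of dimension $k-2$. Let $\fr V\to\fr M_0\times S'$ parametrize sections $\sigma_\nu$ of the $L_\nu$ with $\sigma_\nu(x_0)=y_\nu$. Let $\fr V_m\to\fr M_m$ parametrize sections with $\sigma_\nu(x_0)=y_\nu(0)$. Both morphisms are affine.

Let $\s K\to S'$ be the stack of twisted stable maps to fibers of $\s Y$ which have type $(0,b)$ and send $x_0$ to $y$. Let $\s K_m$ be the stack of twisted stable maps to the central fiber which have type $(m,b)$ and send $x_0$ to $o$. The other markings lie in sectors of $\s Y$ that dominate $S$, and $\s O(E_\nu)$ has age zero on these. Pulling back the $\s O(E_\nu)$ with their sections gives morphisms
\[
\kappa:\s K\to\fr V,\qquad\kappa:\s K_m\to\fr V_m .
\]
The stack $\s Y$ is smooth over the $S$-stack of tuples $(L_\nu,\sigma_\nu)$ with $\prod\sigma_\nu^{\mu_\nu}=s$, with relative tangent bundle $T^{\log}$. So $\kappa$ has a perfect obstruction theory given by $R\Gamma(C,u^*T^{\log}(-x_0))$, cf. \cite{AW,We}. The virtual pullback $\kappa^!$ commutes with finite pushforward, open restriction and Gysin maps \cite{Mano}.

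Over $S'\setminus0$ the $\sigma_\nu$ vanish nowhere, so each fiber of $\fr V$ there is the stack of twisted curves. Applying $\kappa^!$ to its fundamental class gives the usual virtual class with a point constraint at $x_0$. Let $\fr Z\subset\fr V$ be the closure of this part, and let $\fr Z_0$ be its special fiber. Then the constrained virtual class specializes to $\kappa^![\fr Z_0]$.

We need an analog of $\fr Z$ for nonzero degrees. Consider a smooth curve in $\fr M_m$, a nonzero tangent vector $\mathsf v$ at $x_0$, and a point of $S'\setminus0$. There is a unique rational section $\sigma_\nu$ of $L_\nu$ with divisor $-m_\nu x_0$ and leading term $y_\nu\eta^{-m_\nu}$, where $\eta$ is a local coordinate at $x_0$ with $d\eta(\mathsf v)=1$. Let $\fr B_m$ be the closure of this locus in the stack over $\fr M_m\times S'$ of arbitrary tangent vectors at $x_0$ and sections of the $L_\nu(|m_\nu|x_0)$.

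Both closures have monomial local equations. At a point of $\fr M_0$, let $\Gamma$ be the dual tree, and call the component containing $x_0$ the \textbf{root}. In a versal family each node $e$ has the form $[\{\xi\eta=\delta_e\}/\bb Z_{r_e}]$. Let $C_e$ be the part of the curve beyond $e$. Over $\{\delta_e=0\}$ it is a Cartier divisor on the universal curve, with local equation $\xi$. Put $m_{e,\nu}=-r_e\deg(L_\nu|_{C_e})$, and write $e<v$ if $e$ lies between the root and the vertex $v$. For $\fr B_m$ we instead add a new root, joined to the component of $x_0$ by an edge $e_0$. We set $m_{e_0}=m$, and let $\delta_{e_0}$ be a linear coordinate for $\mathsf v$.

\begin{lem}\label{monomial}
Locally, $\fr Z$ and $\fr B_m$ are obtained by adjoining to the functions on the base the monomials
\[
c_{v,\nu}=y_\nu\prod_{e<v}\delta_e^{m_{e,\nu}} .
\]
At a general point of the component $v$, the section $\sigma_\nu$ is $c_{v,\nu}$ times a generator.
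\end{lem}

\begin{proof}
Consider $\fr Z$. The universal curve over the versal base is regular, and $L_\nu$ is trivial on smooth fibers and along $x_0$. Comparing degrees gives $L_\nu=\s O(\sum_em_{e,\nu}C_e)$, with $m_{e,\nu}\in\bb Z$. On the smooth fibers, $\sigma_\nu$ is $y_\nu$ times the canonical rational section. This proves the second statement, and shows that the $c_{v,\nu}$ are regular on $\fr Z$. At a node $e$ from $v$ to $v'$, the section is $c_{v,\nu}\xi^{m_{e,\nu}}=c_{v',\nu}\eta^{-m_{e,\nu}}$ times a generator. So it is regular as soon as all the $c_{v,\nu}$ are, and no further functions are needed. For $\fr B_m$ the argument is the same, with $L_\nu=\s O(-m_\nu x_0+\sum_{e\ne e_0}m_{e,\nu}C_e)$.
\end{proof}

Thus $\fr Z$ and $\fr B_m$ are locally smooth over toric schemes whose normalizations are given by the polyhedra
\[
\Pi_\Gamma(Q)=\Big\{(\ell_e):\ \ell_e\ge0,\ \ h_{v,\nu}:=Q_\nu+\sum_{e<v}\ell_em_{e,\nu}\ge0\Big\}.
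\]
After a base change of $S'$, which does not affect the special fiber, the normalization has reduced special fiber with one component for each vertex $\ell$ of $\Pi_\Gamma(Q)$ \cite[Ch. IV]{KKMS}. The components whose general curve has dual tree $\Gamma$ correspond to the vertices with all $\ell_e>0$. For such a vertex, the cycle of the component, with its multiplicity, is the closure of the pushforward of a torus under
\begin{equation}\label{orbit}
(\lambda_e)\longmapsto\qquad\delta_e=0,\qquad
c_{v,\nu}=\begin{cases}\bar y_\nu\prod_{e<v}\lambda_e^{m_{e,\nu}}&\text{if }h_{v,\nu}=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here $\bar y_\nu$ is the leading coefficient of $y_\nu$.

Let $\fr b_m$ be the part of the cycle of the special fiber of $\fr B_m$ on which $\mathsf v=0$. It has dimension $k-1$. It lies in $\fr V_m$: on the component of $x_0$, the section $\sigma_\nu$ vanishes identically if $m_\nu>0$, vanishes at $x_0$ if $m_\nu<0$, and takes the value $y_\nu(0)$ at $x_0$ if $m_\nu=0$. Note that $\fr b_0=0$, since for $m=0$ every vertex has $\ell_{e_0}=0$.

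Only components meeting the image of $\kappa$ contribute to $\kappa^!$. For fixed $k$ and bounded degree these involve finitely many trees with slopes, namely contractions of the dual trees of stable maps. We always take $\epsilon$ small with respect to these trees. For such components:
\begin{itemize}
\item[$(**)$] The cycle \eqref{orbit} is invariant under rescaling $\sigma_0,\dots,\sigma_n$, and is independent of $\epsilon$ and $y$.
\end{itemize}
Indeed, consider the $Q'\in\bb Q^{n+1}$ for which the equations $h_{v,\nu}=0$ holding at our vertex have some solution $\ell$. They form one of finitely many linear subspaces. It contains $Q(\epsilon)$, so for small $\epsilon$ it is the whole space. This says that every rescaling can be absorbed by the $\lambda_e$. Also, the sets of equations holding at vertices are determined by the signs of finitely many linear functions of $Q$, and these are constant for small $\epsilon$. In particular, the classes $\kappa^!\fr b_m$ are well defined as $\epsilon\to0$.

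Write $\fr b_{m,I}$ when the markings other than $x_0$ are indexed by $I$. Let
\[
\gl:\overline M_{0,d+1}\times\prod_{i=1}^d\s K_{m_i}\to\s K
\]
attach $d$ maps, called \textbf{branches}, to a stable curve contracted to $o$.

\begin{lem}\label{split}
Up to classes supported where some $x_j$ with $j\ge1$ maps to $o$, we have
\[
\kappa^![\fr Z_0]=\sum_{d\ge2}\frac1{d!}\sum_{\substack{m_1+\dots+m_d=0\\I_1\sqcup\dots\sqcup I_d=\{1,\dots,k\}}}
\gl_*\Big([\overline M_{0,d+1}]\times\prod_{i=1}^d\kappa^!\fr b_{m_i,I_i}\Big)
\]
on $\kappa^{-1}(\fr Z_0)$. Here the degree $b$ is distributed among the branches in all ways.
\end{lem}

\begin{proof}
Take a component of $\fr Z_0$ meeting the image of $\kappa$, with general dual tree $\Gamma$. By Lemma \ref{monomial}, the sections $\sigma_0,\dots,\sigma_n$ vanish on the root and on all its degenerations. So the stable maps over this component contract that subcurve to $o$. Hence the root is stable, its nodes $p_1,\dots,p_d$ are untwisted, and each $L_\nu$ has degree zero on it. If it carries a marking other than $x_0$, we discard the component. Let $m_1,\dots,m_d$ be the slopes of the edges at the root. They sum to zero. For $\nu>n$ we have $m_{i,\nu}\ge0$, because $Q_\nu=0$ and $\ell_e>0$. So $m_i\in\Lambda$.

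Each inequality defining $\Pi_\Gamma(Q)$ involves only one branch. So $\Pi_\Gamma(Q)$ is the product of the polyhedra of the branches, and \eqref{orbit} is the product of their maps. To view this as a statement about the stacks $\fr V_{m_i}$, we must compare trivializations at $p_i$. Let $\zeta$ be a coordinate on the root with $\zeta(x_0)=\infty$. The trivialization of $L_\nu$ on the root is $\prod_j(\zeta-p_j)^{-m_{j,\nu}}$, while the chart for $\fr B_{m_i}$ uses $(\zeta-p_i)^{-m_{i,\nu}}$. The difference rescales $\sigma_\nu$ on the $i$-th branch by $\prod_{j\ne i}(p_i-p_j)^{m_{j,\nu}}$. By $(**)$ this does not change the cycle. Thus the components in question, with their multiplicities, are the closures of the images of those of $[M_{0,d+1}]\times\prod\fr b_{m_i,I_i}$. Ordering the branches counts each of them $d!$ times.

It remains to apply $\kappa^!$. Choosing $d$ nodes which cut off the branches, and requiring $\sigma_0,\dots,\sigma_n$ to vanish on the remaining subcurve, defines a stack finite over $\fr V_0$. It contains $\overline M_{0,d+1}\times\prod\fr V_{m_i}$ as an open substack. All stable maps over the closure of our cycle lie over this open substack, since they contract that subcurve. The base change of $\s K$ to it is $\overline M_{0,d+1}\times\prod\s K_{m_i}$, because $E_0\cap\dots\cap E_n$ is reduced at $o$. On the contracted subcurve $u^*T^{\log}(-x_0)$ has no cohomology. So the obstruction theory is the direct sum of those of the branches, and the formula follows.
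\end{proof}

\begin{lem}\label{convex}
Let $u$ be a map in the support of $\kappa^{-1}(\fr b_m)$, or a branch at the root of a map in $\kappa^{-1}(\fr Z_0)$. If $u$ has type $(m,b)$, then $b\ge0$ and $m\in bP$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the dual tree of $u$, with the root added. Take an arc in $\fr B_m$ or $\fr Z$ through our point whose general point is a smooth curve over $S'\setminus0$. The valuations $\ell_e=\val\delta_e$ give a point of $\Pi_\Gamma(Q)$ with $h_{v,\nu}=0$ whenever the component $v$ does not map into $E_\nu$. The $Q$ for which such a point exists form one of finitely many closed polyhedral cones. Since $\epsilon$ is small, such a point also exists for $Q(0)=(1,0,\dots,0)$. Fix it, and write $h_v=(h_{v,\nu})_\nu$.

Let $\Gamma'$ be the largest subtree containing the root on which $h_v=Q(0)$. Its components map into $E_0$, so they miss $H_\chi$. Let $e$ be an edge leaving $\Gamma'$ and ending at $v$. Then $\ell_e>0$, and $\ell_em_{e,\nu}=h_{v,\nu}\ge0$ for $\nu\ne0$. Hence $E_\nu\cdot C_e\le0$ for $\nu\ne0$. But $H_\chi$ is linearly equivalent to the relatively nef divisor $-r\pi^*K_{\s X}$ minus an effective combination of these $E_\nu$. So $H_\chi\cdot C_e\ge0$. Summing over $e$ and using \eqref{Hdeg} gives $rb+\langle\chi,m\rangle\ge0$ for all $\chi$, which is the claim.
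\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBig}]
The sectors of $\s Y$ are smooth, with coarse spaces projective over $S$. By the local invariant cycle theorem \cite[6.2.9]{BBD}, each $\phi_a$ extends to the corresponding sector of $\s Y$ over a disc about $0$. Fix such extensions, and define
\[
W_\tau=\sum_{m,b,k}\frac{x^m}{k!}\int_{\kappa^!\fr b_{m,\{1,\dots,k\}}}\ \prod_{j=1}^k\Big(\sum_{a,l}\tau_{a,l}\ev_j^*(\phi_a)\psi_j^l\Big).
\]
For markings in sectors $g_j$, Riemann--Roch shows that $\kappa^!\fr b_m$ has dimension $k-1+b-\sum\age(g_j)$. So only $b=1-\deg\tau^A$ contributes to $W_A$. By Lemma \ref{convex}, $W_A$ is a Laurent polynomial with the stated support.

Now integrate $\psi_0^{d-2}$ and the insertions against the formula of Lemma \ref{split}. The left side gives the correlators of $Y$. The discarded classes give zero, since each $\phi_a$ has positive degree and so vanishes at $o$. In the other terms, $\psi_0$ is pulled back from the factor $\overline M_{0,d'+1}$ and the insertions are pulled back from the branches. The integral of $\psi_0^{d-2}$ over $\overline M_{0,d'+1}$ is $1$ if $d'=d$ and $0$ otherwise. So for $d\ge2$, the coefficient of $t^d$ in $\wh G_Y(\tau)|_{z=1}$ is $\CT(W_\tau^d)$. For $d=1$ both vanish, since $\fr b_0=0$.

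It remains to show that every vertex of $P$ appears in $W_0$. Choose a list $\rho_1,\dots,\rho_d$ of vertices which has sum zero and includes every vertex. Take $k=0$ and $b=d$. A map in $\kappa^{-1}(\fr Z_0)$ has a contracted root, and branches of types $(m_i,b_i)$ attached at points $p_i$. Each $b_i$ is an integer, because there are no twisted markings. It is positive, since otherwise Lemma \ref{convex} would make the branch constant, hence unstable.

Let $\s K^\circ\subset\kappa^{-1}(\fr Z_0)$ be the locus where the types are the $(\rho_i,1)$. It is open: smoothing a node at the root would split a branch with $b_i=1$ into at least two branches. It is proper over the quotient of $M_{0,d+1}$ by the permutations preserving $(\rho_i)$. By Lemma \ref{split}, the degree of $\kappa^![\fr Z_0]|_{\s K^\circ}$ over this quotient is the product of the coefficients of the $x^{\rho_i}$ in $W_0$. We show that this degree is positive.

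Embed $\s X$ in projective space by the $f_\chi$. Let $\s X^y\to S'$ be the closure of the generic fiber embedded instead by the $f_\chi/f_\chi(y)$. Near $o$, the function $f_\chi/f_0$ is a unit times a monomial in the equations of $E_1,\dots,E_n$, and it restricts to $\chi$ on $E_0$. So, up to a diagonal matrix tending to the identity, the two embeddings differ by a point of $T$ of valuation $O(\epsilon)$. The Hilbert point of $\s X$ is fixed by $T$ modulo $s$. Hence for small $\epsilon$ the special fiber of $\s X^y$ is again $X_P$, and $y$ specializes to $1\in T$.

Let $u$ be a point of the generic fiber of $\s K$, specializing to a map with branches as above. On the root, $\sigma_\nu/y_\nu$ tends to $\prod(\zeta-p_i)^{m_{i,\nu}}$. So in $\s X^y$ the root tends to the curve $\zeta\mapsto\prod(\zeta-p_i)^{m_i}$ in $T$. If the specialization lies in $\s K^\circ$, this curve has anticanonical degree $d$, so it is the whole limit. It lies in the smooth locus of $X_P$ and is free. Hence $u$ is unobstructed.

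Conversely, every curve $\prod(\zeta-p_i)^{\rho_i}$ with distinct $p_i$ deforms in $\s X^y$ to some such $u$. Its coordinate $\zeta$ is also a coordinate on the root of the specialization of $u$ in $\s K$. Indeed, in both limits the zeros of $f_0$ tend to finite points, at least two of which are distinct, and this determines the coordinate up to an affine change. So the $\rho_i$ occur among the slopes at the root. They exhaust the degree $d$, and the specialization lies in $\s K^\circ$.

Thus $\kappa^![\fr Z_0]|_{\s K^\circ}$ is the specialization of the fundamental cycle of the unobstructed locus. This is an effective cycle of dimension $d-2$ which surjects onto the quotient of $M_{0,d+1}$. So its degree is positive.
\end{proof}

\begin{thebibliography}{CCGGK}

\bibitem[ACC]{ACC} M.~Akhtar, T.~Coates, A.~Corti, L.~Heuberger, A.~Kasprzyk, A.~Oneto, A.~Petracci, T.~Prince, K.~Tveiten, \emph{Mirror symmetry and the classification of orbifold del Pezzo surfaces}, arXiv:1501.05334.

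\bibitem[ACGS]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross, B.~Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020).

\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber, A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[AW]{AW} D.~Abramovich, J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BCKS]{BCKS} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim, D.~van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. 184 (2000).

\bibitem[Br]{Br} A.~Braverman, \emph{Instanton counting via affine Lie algebras I}, CRM Proc. Lecture Notes 38 (2004).

\bibitem[CCGGK]{CCGGK} T.~Coates, A.~Corti, S.~Galkin, V.~Golyshev, A.~Kasprzyk, \emph{Mirror symmetry and Fano manifolds}, European Congress of Mathematics (2013).

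\bibitem[CCIT]{CCIT} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020).

\bibitem[Gi]{Gi} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996).

\bibitem[Go]{Go} A.~J.~Gomez Saltachin, \emph{Conjecture B for $X_{10}$ and its genus-two mirror}, arXiv:2611.04293.

\bibitem[GP]{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[Gr]{Gr} M.~Gross, \emph{Mirror symmetry for $\bb P^2$ and tropical geometry}, Adv. Math. 224 (2010).

\bibitem[GS]{GS} M.~Gross, B.~Siebert, \emph{The canonical wall structure and intrinsic mirror symmetry}, Invent. Math. 229 (2022).

\bibitem[HLZ]{HLZ} H.~Hong, Y.-S.~Lin, J.~Zhao, \emph{Bulk-deformed potentials for toric Fano surfaces, wall-crossing, and period}, Int. Math. Res. Not. (2022).

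\bibitem[HR]{HR} J.~Hall, D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).

\bibitem[IR]{IR} Y.~Ito, M.~Reid, \emph{The McKay correspondence for finite subgroups of $SL(3,\bb C)$}, Higher-dimensional complex varieties, de Gruyter (1996).

\bibitem[J1]{J1} S.~Johnston, \emph{Comparison of non-archimedean and log mirror constructions via the Frobenius structure theorem}, J. Lond. Math. Soc. (2024).

\bibitem[J2]{J2} S.~Johnston, \emph{Quantum periods, toric degenerations and intrinsic mirror symmetry}, arXiv:2501.01408.

\bibitem[J3]{J3} S.~Johnston, \emph{Punctured log Gromov--Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339 (1973).

\bibitem[Kr]{Kr} A.~Kresch, \emph{On the geometry of Deligne--Mumford stacks}, Proc. Sympos. Pure Math. 80 (2009).

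\bibitem[KY]{KY} S.~Keel, T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. 198 (2023).

\bibitem[Man]{Man} T.~Mandel, \emph{Fano mirror periods from the Frobenius structure conjecture}, arXiv:1903.12014.

\bibitem[Mano]{Mano} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[MaRi]{MaRi} B.~R.~Marsh, K.~Rietsch, \emph{The B-model connection and mirror symmetry for Grassmannians}, Adv. Math. 366 (2020).

\bibitem[MR]{MR} T.~Mandel, H.~Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[OP]{OP} A.~Oneto, A.~Petracci, \emph{On the quantum periods of del Pezzo surfaces with $\frac13(1,1)$ singularities}, arXiv:1507.08589.

\bibitem[Ry]{Ry} D.~Rydh, \emph{\'Etale d\'evissage, descent and pushouts of stacks}, arXiv:1005.2171.

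\bibitem[To]{To} D.~Tonkonog, \emph{String topology with gravitational descendants, and periods of Landau--Ginzburg potentials}, arXiv:1801.06921.

\bibitem[TY]{TY} H.-H.~Tseng, F.~You, \emph{A mirror theorem for multi-root stacks and applications}, arXiv:2006.08991.

\bibitem[We]{We} R.~Webb, \emph{The moduli of sections has a canonical obstruction theory}, arXiv:2109.03377.

\bibitem[Yo]{Yo} F.~You, \emph{Relative mirror symmetry for non-Fano varieties}, arXiv:2510.13027.

\end{thebibliography}

\end{document}
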